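\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\let\emptyset=\varnothing
\newcommand{\sm}{\smallsetminus}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\begin{document}

\title{A union theorem beyond nearly finitary matroids}
\author{Claude}
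\date{Autonomous unpublished manuscript}
\keywords{infinite matroids, matroid union, nearly finitary matroids, tame matroids, exhausting sequences}
\subjclass[2020]{05B35, 05C63}

\begin{abstract}
Aigner-Horev, Carmesin and Fr\"ohlich proved that the nearly finitary matroids are closed under unions.
It has been an open problem whether they form the largest class of matroids that is closed under unions and contains the finitary ones.
We show that they do not, by means of explicit matroids whose independent sets are defined by a limit inferior along an exhausting sequence.
In contrast, we prove that every tame member of such a class is nearly finitary.
We also find a cofinitary matroid that is not nearly finitary, although its union with every finitary matroid is a matroid.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The union theorem is one of the basic tools of finite matroid theory.
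The \emph{union} $M_1\vee M_2$ of two matroids is the system of all sets $I_1\cup I_2$ with $I_1$ independent in~$M_1$ and $I_2$ independent in~$M_2$, and the theorem says that this is again a matroid.
For infinite matroids, as axiomatised by Bruhn et al.~\cite{axioms}, this fails in general.
Aigner-Horev, Carmesin and Fr\"ohlich~\cite{union} showed that it remains true for \emph{finitary} matroids, those without infinite circuits, and more generally for nearly finitary ones.
Here, a matroid is \emph{nearly finitary} if every set that contains no finite circuit can be made independent by deleting finitely many elements.
This notion is closely tied to end degrees: the algebraic cycle matroid of a graph is nearly finitary precisely if the graph has only finitely many disjoint rays~\cite{intersection}.

Let us call a class of matroids \emph{union-closed} if it is closed under isomorphism and the union of any two of its members is a matroid in the class.
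The nearly finitary matroids form such a class, and there is evidence that one cannot do better.
If $N$ is not nearly finitary, then some set without finite circuits has no cofinite independent subset.
Provided that this set can be chosen to contain only countably many circuits, there is a finitary matroid $M$ for which $N\vee M$ is not a matroid~\cite[Proposition~1.3]{union}.
As far as we know, this is the strongest earlier result on the following problem.

\begin{problem}[{\cite[Problem~1.3]{problems}}]\label{prob:main}
Do the nearly finitary matroids form the largest union-closed class that contains all finitary matroids?
\end{problem}

Our solution to this problem bears a resemblance to the work of Hamann and Heuer~\cite{HH} on ends of digraphs.
They characterise the combined in-degree of an end by a limit inferior along exhausting sequences of finite vertex sets.
Following Halin~\cite{Halin}, they also construct infinite families of rays by preserving finite initial segments and rerouting the rest onto larger families.
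A limit inferior also appears in our definition.
Given an increasing sequence of finite sets $U_i$ and capacities~$c_i$, we declare a subset $T$ of $\bigcup_i U_i$ to be independent if
\[
\liminf_{i\in\NN}\bigl(c_i-|T\cap U_i|\bigr)\geq 0.
\]
A base exchange argument shows that this defines a matroid, which we call a \emph{liminf matroid}.
Such matroids need not be nearly finitary.
The same argument yields our main result, which answers Problem~\ref{prob:main} in the negative.

\begin{thm}\label{thm:main}
Every union-closed class that contains all finitary matroids is contained in a union-closed class that also contains all liminf matroids.
In particular, the nearly finitary matroids form a proper subclass of a union-closed class.
\end{thm}

So the countability assumption in \cite[Proposition~1.3]{union} cannot be dropped.
Our second result shows that it cannot be dropped even for \emph{cofinitary} matroids, the duals of the finitary ones.

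\begin{thm}\label{thm:cofinitary}
There is a countable cofinitary matroid that is not nearly finitary and whose union with every finitary matroid is a matroid.
\end{thm}

A matroid is \emph{tame} if each of its circuits meets each of its cocircuits in a finite set, see~\cite{wild}.
All finitary and all cofinitary matroids are tame.
Despite Theorem~\ref{thm:cofinitary}, no tame matroid can be used to answer Problem~\ref{prob:main} negatively: an obstruction appears as soon as two copies of the matroid are involved.

\begin{thm}\label{thm:tame}
Let $N$ be a tame matroid that is not nearly finitary.
Then there are isomorphic copies $N_1,N_2$ of~$N$ and a finitary matroid $M$ such that $N_1\vee N_2\vee M$ is not a matroid.
Hence, in a union-closed class that contains all finitary matroids, every tame matroid is nearly finitary.
\end{thm}

Section~\ref{sec:prelims} collects the facts about matroids that we need.
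We study liminf matroids and prove Theorem~\ref{thm:main} in Section~\ref{sec:liminf}.
The example for Theorem~\ref{thm:cofinitary} follows in Section~\ref{sec:example}, and Theorem~\ref{thm:tame} is proved in Section~\ref{sec:tame}.
We close in Section~\ref{sec:intersection} with a consequence for matroid intersection.

\section{Preliminaries}
\label{sec:prelims}

Our terminology follows~\cite{Oxley} for finite matroids and~\cite{axioms} for infinite ones.
We set $\NN=\{1,2,\ldots\}$, and we abbreviate $X\cup\{x\}$ and $X\sm\{x\}$ by $X+x$ and $X-x$.

A \emph{matroid} consists of a set $E$ and a system $\cI$ of subsets of~$E$, its \emph{independent} sets, with the following properties.
\begin{enumerate}
\item[(I1)] $\emptyset\in\cI$.
\item[(I2)] $\cI$ is closed under taking subsets.
\item[(I3)] If $I,B\in\cI$, where $B$ is maximal and $I$ is not, then $I+x\in\cI$ for some $x\in B\sm I$.
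\item[(IM)] If $I\in\cI$ and $I\subseteq X\subseteq E$, then $\{B\in\cI\mid I\subseteq B\subseteq X\}$ has a maximal element.
\end{enumerate}
We regard all elements outside the ground set of a matroid as loops of it.
The operation $\vee$ makes sense for arbitrary set systems, whose members we also call independent, and it is associative and commutative.

To verify (IM) for $I$ and~$X$, it suffices to find a set $B\in\cI$ with $I\subseteq B\subseteq X$ and an integer $k$ such that $|B'\sm B|\leq k$ for all $B'\in\cI$ with $B\subseteq B'\subseteq X$.
We call such a set $B$ \emph{almost maximal} in~$X$.

We write $M^*$ for the dual of a matroid $M$ and $\cl_M$ for its closure operator.
The \emph{nullity} of a set $S$ is the number, in $\{0,1,\ldots,\infty\}$, of elements of $S$ outside a base of~$S$.
The following facts are standard, see~\cite{axioms}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:count} If $J$ is independent, $J\subseteq\cl_M(S)$ and $S\sm J$ is finite, then $|J\sm S|\leq|S\sm J|$.
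\item\label{M:circuit} If $J$ is independent and $J+x$ is not, then $J+x$ contains a unique circuit, the \emph{fundamental circuit} of~$x$. For every $y$ in this circuit, $J+x-y$ is independent.
\item\label{M:cocircuit} A set is spanning if and only if it meets every cocircuit. If $A$ is a base and $a\in A$, then the elements $w$ for which $A-a+w$ is a base form a cocircuit.
\item\label{M:minor} The cocircuits of $M/Z$ are the cocircuits of $M$ that avoid~$Z$. Every minor of $M$ arises by contracting an independent set $Z$ and deleting some set. A subset $I$ of its ground set is then independent if and only if $I\cup Z$ is independent in~$M$.
\end{enumerate}
Minors of finitary matroids are finitary, and duals and minors of tame matroids are tame.

We shall use the following results of Aigner-Horev, Carmesin and Fr\"ohlich.

\begin{thm}[{\cite[Section~4]{union}}]\label{thm:ACF}
Let $M_1$ and $M_2$ be matroids.
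\begin{enumerate}[label=\rm(\roman*)]
\item\label{ACF:I3} The system $M_1\vee M_2$ satisfies {\rm (I1)}, {\rm (I2)} and {\rm (I3)}.
\item\label{ACF:exchange} Let $I$ and $J$ be independent in $M_1\vee M_2$ and let $y\in I\sm J$. If $J+y$ is not independent, then $J+y-x$ is independent for some $x\in J\sm I$.
\item\label{ACF:union} If $M_1$ and $M_2$ are finitary (resp.\ nearly finitary), then $M_1\vee M_2$ is a finitary (resp.\ nearly finitary) matroid.
\end{enumerate}
\end{thm}

By~\ref{ACF:I3}, the union of two matroids is a matroid as soon as it satisfies (IM).
We call a matroid \emph{unitable} if its union with every finitary matroid is a matroid.
The next lemma shows that this property survives certain finite changes of the independent sets.

\begin{lemma}\label{lem:finiteChange}
Let $H$ and $H'$ be matroids such that every independent set of $H$ is independent in~$H'$ and every independent set of $H'$ has a cofinite subset that is independent in~$H$.
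If $H'$ is unitable, then so is~$H$.
\end{lemma}

\begin{proof}
Let $M$ be a finitary matroid, let $I$ be independent in $H\vee M$ and let $I\subseteq X$.
Extend $I$ to a base $B$ of $X$ in the matroid $H'\vee M$.
By assumption, some cofinite subset $J$ of $B$ is independent in $H\vee M$.
If we choose $J$ with $|I\sm J|$ minimum, then $I\subseteq J$ by Theorem~\ref{thm:ACF}\,\ref{ACF:exchange}.

Let $J'$ be independent in $H\vee M$ with $J\subseteq J'\subseteq X$.
Applying \ref{M:count} in $H'\vee M$ gives $|J'\sm B|\leq|B\sm J'|$, and hence $|J'\sm J|\leq|B\sm J|$.
So $J$ is almost maximal in~$X$.
\end{proof}

\section{Matroids from exhausting sequences}
\label{sec:liminf}

Let $V$ be a countably infinite set.
An \emph{exhausting sequence} for $V$ is a sequence $U_1\subseteq U_2\subseteq\ldots$ of finite sets with union~$V$.
We fix such a sequence together with non-negative integers $c_1,c_2,\ldots$, and we define the \emph{slack} of a set $T\subseteq V$ as
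\[
s(T):=\liminf_{i\in\NN}\bigl(c_i-|T\cap U_i|\bigr)\in\mathbb Z\cup\{\pm\infty\}.
\]
Let $N$ be the system of all $T\subseteq V$ with $s(T)\geq 0$.
For $m\in\NN$, let $L_m$ be the system of all $T\subseteq V$ with $|T\cap U_i|\leq c_i$ for all $i\geq m$.
Thus, a set is independent in $N$ if and only if it is independent in some~$L_m$.

The systems $L_m$ are infinite versions of the well-known nested matroids.
We recall why they are matroids.

\begin{lemma}\label{lem:nested}
For every $m\in\NN$, the system $L_m$ is a finitary matroid.
\end{lemma}

\begin{proof}
A set is independent in $L_m$ if and only if all its finite subsets are.
So it is enough to check the augmentation property for finite independent sets $I$ and $J$ with $|I|<|J|$, see~\cite{axioms}.
If $|I\cap U_i|<c_i$ for all $i\geq m$, then any element of $J\sm I$ can be added to~$I$.
Otherwise, there is a largest $i\geq m$ with $|I\cap U_i|=c_i$, because $c_i\geq|J|$ for all large~$i$.
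Then $|J\sm U_i|>|I\sm U_i|$, and any element of the non-empty set $J\sm(I\cup U_i)$ can be added to~$I$.
\end{proof}

Now let $H$ be any matroid.
A \emph{load} of a set $B$ is a set $T\subseteq B\cap V$ such that $B\sm T$ is independent in~$H$.
We set
\[
\sigma(B):=\sup\{s(T)\mid T\text{ is a load of }B\},
\]
where $\sup\emptyset=-\infty$.
Then $B$ is independent in $H\vee N$ if and only if $\sigma(B)\geq 0$.

The next lemma uses only the following two properties of~$s$, which will allow us to apply it to another function in Section~\ref{sec:example}:
\begin{equation}\label{eq:slack}
s(T)\geq s(T')\text{ for }T\subseteq T'\subseteq V,\qquad s(T+x)=s(T)-1\text{ for }x\in V\sm T.
\end{equation}

\begin{lemma}\label{lem:finiteSlack}
If $B\subseteq X$ and $0\leq\sigma(B)<\infty$, then $B$ is contained in an independent set of $H\vee N$ that is almost maximal in~$X$.
\end{lemma}

\begin{proof}
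If $S\subseteq S'$ and $T$ is a load of~$S'$, then $T\cap S$ is a load of~$S$.
Hence $\sigma(S)\geq\sigma(S')$.
Next we show that
\begin{equation}\label{eq:drop}
\sigma(S+x)\leq\sigma(S)-1\quad\text{for all }x\in\cl_H(S)\sm S.
\end{equation}
Let $T$ be a load of $S+x$.
If $x\in T$, then $T-x$ is a load of~$S$.
If $x\notin T$, then $x$ is spanned in $H$ by $S$ but not by $S\sm T$.
So some $t\in T$ is not spanned by $S\sm T$, and $T-t$ is a load of~$S$.
In both cases $S$ has a load of slack $s(T)+1$, which proves~\eqref{eq:drop}.

Let $B^+$ be the union of $B$ with a base of $X\sm B$ in $H/B$.
Every load of $B$ is a load of~$B^+$, so $\sigma(B^+)=\sigma(B)$.
As $X\subseteq\cl_H(B^+)$, we obtain from~\eqref{eq:drop} that $\sigma(B^+\cup F)\leq\sigma(B)-|F|$ for every finite $F\subseteq X\sm B^+$.
Thus, $B^+$ is almost maximal in~$X$.
\end{proof}

To deal with infinite slack, we reroute a given load so that it becomes optimal on the first $n$ sets of the exhausting sequence and gets no worse on the others.
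The exchange argument is the one behind the greedy algorithm, cf.~\cite{Gale}.

\begin{lemma}\label{lem:reroute}
Let $T'$ be a load of a set $B$ and let $n\in\NN$.
Then $B$ has a load $T''$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{re:late} $|T''\cap U_i|\leq|T'\cap U_i|$ for all $i\in\NN$.
\item\label{re:early} $|T''\cap U_i|\leq|T\cap U_i|$ for all $i\leq n$ and all loads $T$ of~$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the loads of $B$ that satisfy~\ref{re:late}, choose $T''$ with $\sum_{i\leq n}|T''\cap U_i|$ minimum, and set $J:=B\sm T''$.
Let $i\leq n$ and $t\in T''\cap U_i$.
By minimality, $J+t$ is dependent in~$H$.
Suppose that the fundamental circuit of $t$ contains some $y\in V\sm U_i$.
Then $T''-t+y$ is a load of $B$ by~\ref{M:circuit}.
Every $U_j$ that contains $y$ also contains~$t$, while $U_i$ contains $t$ but not~$y$.
So this load contradicts the choice of~$T''$.

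Hence $(B\sm V)\cup(J\cap U_i)$ spans $B\cap U_i$ in~$H$.
For every load $T$ of~$B$, the set $(B\sm V)\cup((B\sm T)\cap U_i)$ is independent in~$H$.
By~\ref{M:count}, we get $|(B\sm T)\cap U_i|\leq|J\cap U_i|$, which is~\ref{re:early}.
\end{proof}

\begin{lemma}\label{lem:IM}
If $H\vee L_m$ is a matroid for every $m\in\NN$, then $H\vee N$ satisfies {\rm (IM)}.
\end{lemma}

\begin{proof}
Let $I$ be independent in $H\vee N$ and let $I\subseteq X$.
Then $I$ is independent in $H\vee L_m$ for some~$m$, and we extend it to a base $B$ of $X$ in that matroid.
We have $\sigma(B)\geq 0$, and by Lemma~\ref{lem:finiteSlack} we may assume that $\sigma(B)=\infty$.

So $B$ has a load $T'$ with $s(T')\geq 1$.
Choose $n\geq m$ such that $|T'\cap U_i|<c_i$ for all $i>n$, and let $T''$ be as in Lemma~\ref{lem:reroute}.
Since $B$ has a load that is independent in~$L_m$, we have $|T''\cap U_i|\leq c_i$ for $m\leq i\leq n$.
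Moreover, $|T''\cap U_i|<c_i$ for $i>n$.
Therefore,
\begin{equation}\label{eq:room}
T''+y\text{ is independent in }L_m\text{ for every }y\in V\sm U_n.
\end{equation}

Let $x\in X\sm B$.
By the maximality of~$B$, no load of $B+x$ is independent in~$L_m$.
If $x\in V$, then $T''+x$ is a load of $B+x$, so $x\in U_n$ by~\eqref{eq:room}.
Now let $x\notin V$.
As $T''$ is not a load of $B+x$, the set $(B\sm T'')+x$ is dependent in~$H$.
For every $y\in V$ in the fundamental circuit of~$x$, the set $T''+y$ is a load of $B+x$, so $y\in U_n$ by~\eqref{eq:room}.
Hence $x$ is spanned in $H$ by $(B\sm V)\cup U_n$.

Finally, let $B'$ be independent in $H\vee N$ with $B\subseteq B'\subseteq X$.
We have just seen that $(B'\sm B)\cap V\subseteq U_n$.
The set $B'\sm V$ is independent in $H$ and spanned by $(B\sm V)\cup U_n$, so $|(B'\sm B)\sm V|\leq|U_n|$ by~\ref{M:count}.
Thus $|B'\sm B|\leq 2|U_n|$, and $B$ is almost maximal in~$X$.
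\end{proof}

\begin{thm}\label{thm:liminf}
The system $N$ is a matroid.
For every unitable matroid~$H$, the union $H\vee N$ is a unitable matroid.
\end{thm}

\begin{proof}
Clearly, $N$ satisfies (I1) and (I2).
Let $I$ be a non-maximal and $B$ a maximal independent set.
Then $s(I)\geq 1$ and $B\not\subseteq I$, and any $x\in B\sm I$ witnesses (I3).
For (IM), apply Lemmas~\ref{lem:nested} and~\ref{lem:IM} with a matroid that consists of loops in the role of~$H$.

Now let $H$ be unitable and let $M$ be finitary.
Then $H\vee M$ is a matroid.
So is $(H\vee M)\vee L_m=H\vee(M\vee L_m)$ for every~$m$, by Lemma~\ref{lem:nested} and Theorem~\ref{thm:ACF}\,\ref{ACF:union}.
Lemma~\ref{lem:IM} and Theorem~\ref{thm:ACF}\,\ref{ACF:I3} imply that $(H\vee M)\vee N=(H\vee N)\vee M$ is a matroid.
Taking for $M$ the empty matroid shows that $H\vee N$ is a matroid, and as $M$ was arbitrary, it is unitable.
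\end{proof}

The \emph{liminf matroids} are the matroids $N$ that arise from some choice of $V$, $(U_i)_{i\in\NN}$ and $(c_i)_{i\in\NN}$.

\begin{example}\label{ex:half}
Let $V=\NN$, $U_i=\{1,\ldots,2i\}$ and $c_i=i$.
For this choice, we write $N_0$ for $N$ and $L$ for~$L_1$.
All finite sets have slack $\infty$, and all cofinite sets have slack~$-\infty$.
So $N_0$ has no finite circuit and no cofinite independent set.
Hence, it is not nearly finitary.

The bases of $N_0$ are the sets of slack~$0$, such as the set of even numbers.
In particular, $N_0$ has infinite rank and corank, and it is uniform in the sense of Bowler and Geschke~\cite{BG}: exchanging any element of a base for any element outside it gives a base.
Unlike their self-dual examples, it requires neither a transfinite recursion nor additional set-theoretic axioms.
\end{example}

Our main result now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
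Let $\cC$ be a union-closed class that contains all finitary matroids.
Let $\cC^+$ be the class of all systems
\[
H\vee N_1\vee\ldots\vee N_k,
\]
where $H\in\cC$, $k\geq 0$ and $N_1,\ldots,N_k$ are liminf matroids.
Every $H\in\cC$ is unitable.
By Theorem~\ref{thm:liminf} and induction on~$k$, every member of $\cC^+$ is a unitable matroid.
The class $\cC^+$ is closed under isomorphism.
It is closed under unions since $\cC$ is and since $\vee$ is associative and commutative.

By Theorem~\ref{thm:ACF}\,\ref{ACF:union}, we may take for $\cC$ the class of nearly finitary matroids.
Then $N_0$ lies in $\cC^+$ but not in~$\cC$.
\end{proof}

The following weaker form of Problem~\ref{prob:main} is not decided by our results.

\begin{problem}
Is there a largest union-closed class that contains all finitary matroids?
\end{problem}

The class of all unitable matroids is not a candidate, since it is not union-closed by Theorems~\ref{thm:cofinitary} and~\ref{thm:tame}.

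\section{Example}
\label{sec:example}

We keep the notation of Example~\ref{ex:half} and show that $L^*$ is a matroid as claimed in Theorem~\ref{thm:cofinitary}.
It is easier to treat $N_0^*$ first.

A set $R\subseteq V$ is spanning in $N_0$ if and only if $s(R)\leq 0$.
Indeed, supersets of bases have slack at most~$0$, and if $s(R)\leq 0$, then every maximal independent subset of $R$ has slack~$0$.
Passing to complements, we see that $T\subseteq V$ is independent in $N_0^*$ if and only if
\[
s^*(T):=\limsup_{i\in\NN}\bigl(i-|T\cap U_i|\bigr)\geq 0.
\]
The function $s^*$ satisfies~\eqref{eq:slack}, so Lemma~\ref{lem:finiteSlack} holds with $s^*$ and $N_0^*$ in place of $s$ and~$N$.

\begin{proposition}\label{prop:dual}
The matroid $N_0^*$ is unitable.
\end{proposition}

\begin{proof}
Let $M$ be a finitary matroid.
We consider loads with respect to~$M$ and write $\sigma^*(B)$ for the supremum of $s^*$ over all loads of~$B$.
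Let $I$ be independent in $M\vee N_0^*$ and let $I\subseteq X$.
Extend $I\sm V$ to a base $Z$ of $X\sm V$ in~$M$, and set $Y:=Z\cup(X\cap V)$.
For $B\subseteq Y$ and $i\in\NN$, let $\nu_i(B)$ be the nullity of $B\cap(Z\cup U_i)$ in~$M$.
This number is finite since $Z$ is independent.
Deleting one element from $B$ lowers it by at most~$1$.

\begin{claim}\label{clm:greedy}
For every $B\subseteq Y$ we have $\sigma^*(B)=\limsup_{i\in\NN}(i-\nu_i(B))$.
\end{claim}

\begin{claimproof}
Every load $T$ of $B$ satisfies $|T\cap U_i|\geq\nu_i(B)$ for all~$i$.
Conversely, choose sets $B\cap Z\subseteq J_1\subseteq J_2\subseteq\ldots$ such that $J_i$ is a base of $B\cap(Z\cup U_i)$ in~$M$.
Their union $J$ is independent because $M$ is finitary.
So $B\sm J$ is a load of~$B$, and it has exactly $\nu_i(B)$ elements in $U_i$ for every~$i$.
\end{claimproof}

Fix a base of $Y\cap(Z\cup U_i)$ in~$M$, and let $F_i$ be the union of the fundamental circuits of the finitely many remaining elements of that set.
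Then $F_i$ is finite, and all other elements are coloops in the restriction of $M$ to $Y\cap(Z\cup U_i)$.
Hence, $\nu_i(B)$ depends only on $B\cap F_i$.

If $\sigma^*(Y)\geq 0$, then $Y$ is independent in $M\vee N_0^*$, and it is maximal in $X$ by the choice of~$Z$.
So by Claim~\ref{clm:greedy} we may assume that there is an $m\in\NN$ with $\nu_i(Y)\geq i$ for all $i\geq m$.
Consider the sets $B$ with
\[
I\subseteq B\subseteq Y\qquad\text{and}\qquad\nu_i(B)\geq i\text{ for all }i\geq m.
\]
As each $F_i$ is finite, the intersection of a chain of such sets is again such a set.
By Zorn's lemma there is a minimal one, which we call~$B$.
Note that $\sigma^*(B)\leq 0$.

If $\nu_i(B)=i$ for infinitely many~$i$, then $\sigma^*(B)=0$, and we are done by applying Lemma~\ref{lem:finiteSlack} to~$B$.
Otherwise, there is an $n\geq m$ with $\nu_i(B)>i$ for all $i>n$.
The minimality of $B$ then implies $B\sm I\subseteq F_m\cup\ldots\cup F_n$.
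Therefore,
\[
0\leq\sigma^*(I)\leq\sigma^*(B)+|B\sm I|<\infty,
\]
and we are done by applying Lemma~\ref{lem:finiteSlack} to~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofinitary}]
An independent set $R$ of $L$ is a base if and only if $|R\cap U_i|=i$ for infinitely many~$i$.
Indeed, no element can be added to such a set.
Any other independent set can be extended by every sufficiently large element outside it, and such elements exist because no cofinite set is independent.

In particular, every base of $L$ is a base of~$N_0$.
Conversely, let $R$ be a base of~$N_0$.
There is an $m$ with $|R\cap U_m|=m$ and $|R\cap U_i|\leq i$ for all $i\geq m$.
Replacing $R\cap U_m$ by $\{2,4,\ldots,2m\}$ turns $R$ into a base of~$L$.
By taking complements, we see that $H:=L^*$ and $H':=N_0^*$ satisfy the assumptions of Lemma~\ref{lem:finiteChange}.
So $L^*$ is unitable by Proposition~\ref{prop:dual}, and it is cofinitary by Lemma~\ref{lem:nested}.

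For every $n\in\NN$, the set $U_{2n}\sm U_n$ together with all even numbers greater than $4n$ is a base of $L$ that avoids~$U_n$.
Hence $L^*$ has no finite circuit.
Since all bases of $L$ are infinite, no cofinite set is independent in~$L^*$.
Thus, $L^*$ is not nearly finitary.
\end{proof}

\section{Tame matroids}
\label{sec:tame}

The matroid $N_0$ is not tame: the set $T=\{1,2,4,6,\ldots\}$ satisfies $s(T)=s^*(T)=-1$, so it is both a circuit and a cocircuit.
We now prove Theorem~\ref{thm:tame}, which shows that this cannot be avoided.

A \emph{test} is a set $\cT$ of finite sets, and a set \emph{passes} $\cT$ if it has a subset that lies in~$\cT$.
We call a matroid $K$ \emph{testable} if there are tests $\cT_1,\cT_2,\ldots$ such that the spanning sets of $K$ are exactly the subsets of its ground set that pass all of them.
So in a testable matroid we can construct a spanning set by fixing finitely many of its elements at a time.

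\begin{lemma}\label{lem:testable}
Let $N$ be a tame matroid that is not nearly finitary.
Then $N^*$ has a countable testable minor that has infinite rank and no finite cocircuit.
\end{lemma}

\begin{proof}
Let $J$ be a set that contains no finite circuit of $N$ and has no cofinite independent subset.
Then $K_0:=(N|J)^*$ is a tame minor of $N^*$ that has infinite rank and no finite cocircuit.

We choose a countably infinite independent set $A=\{a_1,a_2,\ldots\}$ of~$K_0$.
If $K_0$ has an infinite circuit, then we choose $A$ as a proper subset of that circuit.
Extend $A$ to a base $A'$ of $K_0$ and set $K_1:=K_0/(A'\sm A)$.
Then $A$ is a base of~$K_1$, and $K_1$ has no finite cocircuit by~\ref{M:minor}.

Let us show that $K_1$ is testable.
If $K_0$ is finitary, then so is~$K_1$, and we let $\cT_j$ consist of the finite sets that span~$a_j$ in~$K_1$.
Otherwise, every cocircuit of $K_1$ meets $A$ in a finite set, by tameness and~\ref{M:minor}.
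In this case, set $A_{>j}:=\{a_i\mid i>j\}$ and let $\cT_j$ consist of the finite sets $Z$ for which $Z\cup A_{>j}$ spans~$K_1$.
Every spanning set passes $\cT_j$, since $K_1/A_{>j}$ has finite rank.
If $T$ is not spanning, then some cocircuit avoids~$T$.
For large $j$ this cocircuit also avoids~$A_{>j}$, and then $T$ does not pass~$\cT_j$.

It remains to make the ground set countable.
Let $F$ be a finite set.
As all cocircuits of $K_1$ are infinite, \ref{M:cocircuit} allows us to exchange the elements of $A\cap F$, one after the other, for elements outside~$F$.
This yields a countable base $A_F$ of $K_1$ that avoids~$F$.
Let $E$ be a countable subset of the ground set of $K_1$ such that $A\subseteq E$ and $A_F\subseteq E$ for all finite $F\subseteq E$, and let $K:=K_1|E$.
The spanning sets of $K$ are those spanning sets of $K_1$ that are contained in~$E$.
So $K$ is testable and has infinite rank.
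It has no finite cocircuit because all cofinite subsets of $E$ are spanning.
\end{proof}

As in the countable counterexample of~\cite[Section~3]{union}, we shall violate (IM) by finding an infinite set $Q$ such that a subset of $Q$ can be added to a given independent set exactly if its complement in $Q$ is infinite.

\begin{lemma}\label{lem:twoCopies}
Let $K$ be a countable testable matroid that has infinite rank and no finite cocircuit.
Then there are isomorphic copies $H_1,H_2$ of $K^*$ and a finitary matroid $M$ such that $H_1\vee H_2\vee M$ violates {\rm (IM)}.
\end{lemma}

\begin{proof}
Let $A$ be a base of $K$ and let $W$ be its complement in the ground set.
Both sets are infinite, the latter by~\ref{M:cocircuit}.
Let $K'$ be an isomorphic copy of $K$ with ground set~$A$, and set $H_1:=K^*$ and $H_2:=(K')^*$.
Let $(\cT_j)_{j\in\NN}$ and $(\cT'_j)_{j\in\NN}$ be tests which witness that $K$ and $K'$ are testable.

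Let $W=\{w_1,w_2,\ldots\}$ and let $Q=\{q_1,q_2,\ldots\}$ consist of new elements.
We say that $w_i$ and $q_i$ have \emph{index}~$i$.
A subset of $W\cup Q$ shall be independent in $M$ if, for every $i\in\NN$, it has at most $i$ elements of index at most~$i$.
So $M$ is a copy of the finitary matroid $L$ from Example~\ref{ex:half}.
Let $P\subseteq Q$.

\begin{claim}\label{clm:necessary}
If $A\cup W\cup P$ is independent in $H_1\vee H_2\vee M$, then $Q\sm P$ is infinite.
\end{claim}

\begin{claimproof}
Partition $A\cup W\cup P$ into sets $I_1$, $I_2$ and $I_3$ that are independent in $H_1$, $H_2$ and~$M$, respectively.
Set $T:=A\cap I_1=A\sm I_2$ and $R:=W\cap I_3=W\sm I_1$.
The set $T$ spans~$K'$, so it is infinite.
The complement of $I_1$ in $A\cup W$ is $(A\sm T)\cup R$, and it spans~$K$.
By~\ref{M:count}, the set $R$ is infinite as well.
Since $I_3=R\cup P$ is independent in~$M$, the set $Q\sm P$ has, for every~$i$, at least as many elements of index at most $i$ as $R$ has.
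\end{claimproof}

\begin{claim}\label{clm:sufficient}
If $Q\sm P$ is infinite, then $A\cup W\cup P$ is independent in $H_1\vee H_2\vee M$.
\end{claim}

\begin{claimproof}
Starting from $T_0=R_0=G_0=\emptyset$, we construct increasing sequences of finite sets $T_j\subseteq A$, $R_j\subseteq W$ and $G_j$ such that the following hold for all $j\geq 1$:
\begin{enumerate}[label=(\arabic*)]
\item\label{rec:base} $A_j:=(A\sm T_j)\cup R_j$ is a base of $K$ that contains~$G_j$;
\item\label{rec:tests} $T_j$ passes $\cT'_j$ and $G_j$ passes~$\cT_j$;
\item\label{rec:M} $R_j\cup P$ is independent in~$M$.
\end{enumerate}
Note that \ref{rec:base} and~\ref{rec:M} also hold for $j=0$.
Assume that the sets with index $j-1$ have been chosen.
As $K'$ has no finite cocircuit, it is spanned by $A\sm(T_{j-1}\cup G_{j-1})$.
So this set has a subset $Z\in\cT'_j$, and we set $T_j:=T_{j-1}\cup Z$.

Beginning with the base~$A_{j-1}$, we exchange the elements $z\in Z$ one at a time for elements of~$W$.
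By~\ref{M:cocircuit}, there are infinitely many elements that can replace $z$ in the current base.
Only finitely many of them lie in~$A$, because the current base contains all but finitely many elements of~$A$.
So we can replace $z$ by an element of $W$ of arbitrarily large index.
If this is the $r$-th element of $W$ chosen in the whole construction, then we take its index $i$ so large that $Q\sm P$ has at least $r$ elements of index at most~$i$.
Let $R_j$ consist of all elements of $W$ chosen so far.
The choice of the indices ensures~\ref{rec:M}.
The resulting base $A_j$ contains $G_{j-1}$ and passes~$\cT_j$.
We obtain $G_j$ by adding to $G_{j-1}$ a subset of $A_j$ that lies in~$\cT_j$.
This completes the recursion.

Let $T:=\bigcup_j T_j$ and $R:=\bigcup_j R_j$.
By~\ref{rec:tests}, the set $T$ spans~$K'$, so $A\sm T$ is independent in~$H_2$.
By~\ref{rec:base}, every $G_j$ is contained in $(A\sm T)\cup R$.
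So this set spans~$K$, which means that $T\cup(W\sm R)$ is independent in~$H_1$.
Finally, $R\cup P$ is independent in $M$ by~\ref{rec:M}, since $M$ is finitary.
These three independent sets cover $A\cup W\cup P$.
\end{claimproof}

By Claims~\ref{clm:necessary} and~\ref{clm:sufficient}, the set $A\cup W$ is independent, but it has no maximal independent superset in $A\cup W\cup Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $K$ be a minor of $N^*$ as in Lemma~\ref{lem:testable}, and let $H_1$, $H_2$ and $M$ be as in Lemma~\ref{lem:twoCopies}.
Write $E$ for the ground set of $H_1\vee H_2\vee M$.
Since $K^*$ is a minor of~$N$, there is for each $i\in\{1,2\}$ a copy $N_i$ of $N$ from which $H_i$ arises by contracting an independent set $Z_i$ and deleting a set~$D_i$.
We may assume that $E$, $Z_1\cup D_1$ and $Z_2\cup D_2$ are pairwise disjoint.
By~\ref{M:minor}, a set $S\subseteq E$ is independent in $H_1\vee H_2\vee M$ if and only if $S\cup Z_1\cup Z_2$ is independent in $N_1\vee N_2\vee M$.
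Hence, the latter system violates (IM) as well.
\end{proof}

\section{Matroid intersection}
\label{sec:intersection}

Two matroids $M_1$ and $M_2$ on a common ground set $E$ have the \emph{intersection property} if some common independent set can be partitioned into sets $J_1$ and $J_2$ with $\cl_{M_1}(J_1)\cup\cl_{M_2}(J_2)=E$.
Nash-Williams conjectured that any two finitary matroids have this property, and the conjecture was stated for arbitrary matroids in~\cite{intersection}.
A recent preprint~\cite{OpenAI} gives a counterexample to the general version.

Aigner-Horev, Carmesin and Fr\"ohlich proved that $M_1$ and $M_2$ have the intersection property whenever $M_1\vee M_2^*$ is a matroid~\cite[Theorem~1.3]{intersection}.
They applied this to the case that $M_1$ and $M_2^*$ are nearly finitary.
With the class $\cC^+$ from the proof of Theorem~\ref{thm:main}, we obtain the following extension of their result.

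\begin{corollary}
Let $M_1$ and $M_2$ be matroids on a common ground set such that each of $M_1$ and $M_2^*$ is the union of a nearly finitary matroid and finitely many liminf matroids.
Then $M_1$ and $M_2$ have the intersection property.\qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{union}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich,
\emph{Infinite matroid union},
arXiv:1111.0602, version of July 2012.

\bibitem{intersection}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich,
\emph{On the intersection of infinite matroids},
arXiv:1111.0606, version of July 2012.

\bibitem{wild}
N.~Bowler and J.~Carmesin,
\emph{Matroids with an infinite circuit-cocircuit intersection},
J. Combin. Theory Ser.~B \textbf{107} (2014), 78--91.

\bibitem{BG}
N.~Bowler and S.~Geschke,
\emph{Self-dual uniform matroids on infinite sets},
Proc. Amer. Math. Soc. \textbf{144} (2016), 459--471.

\bibitem{axioms}
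H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan,
\emph{Axioms for infinite matroids},
Adv. Math. \textbf{239} (2013), 18--46.

\bibitem{Gale}
D.~Gale,
\emph{Optimal assignments in an ordered set: an application of matroid theory},
J. Combin. Theory \textbf{4} (1968), 176--180.

\bibitem{Halin}
R.~Halin,
\emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen},
Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{HH}
M.~Hamann and K.~Heuer,
\emph{An end degree for digraphs},
arXiv preprint, December 2024.

\bibitem{OpenAI}
OpenAI,
\emph{A counterexample to the infinite matroid packing/covering conjecture},
preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{problems}
\emph{Open problems about infinite matroids -- day~I},
problem list on the web page of N.~Bowler,
\url{https://www.math.uni-hamburg.de/home/bowler/OP1.pdf}.

\bibitem{Oxley}
J.~Oxley,
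\emph{Matroid theory}, 2nd ed.,
Oxford University Press, 2011.

\end{thebibliography}

\end{document}
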